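\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf $\Upsilon$ Polarization Beyond Heavy Quark Spin Symmetry}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The polarization of $\Upsilon$ mesons in fixed target collisions is studied
in Non-Relativistic QCD without assuming heavy quark spin symmetry.
For quark-antiquark annihilation at order $\alpha_s^2$, the known values
$\alpha=1/5$ and $21/73$ from $\chi_{b1}$ and $\chi_{b2}$ decays are shown to
have no correction of order $v^2$. They are also upper limits to all orders
in the velocity expansion of the matrix elements. A second inequality, valid
at any order in $\alpha_s$, bounds the $\Upsilon(1S)$ polarization from below
in terms of that of the excited states. If production scales with the wave
functions at the origin, $\chi_b$ decays cannot account for the E866 data.
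\end{abstract}

\noindent{\it PACS}: 13.20.Gd, 13.88.+e, 12.39.Hg

\section{Introduction}

In the factorization approach based on Non-Relativistic QCD (NRQCD)
\cite{BBL}, the cross section for a quarkonium $H$ is written as
\begin{equation}
\sigma(H)=\sum_n\hat\sigma_n\,\langle0|{\cal O}^H_n|0\rangle .
\end{equation}
The coefficients $\hat\sigma_n$ are series in $\alpha_s$, and the long
distance matrix elements are ordered in the heavy quark velocity $v$
\cite{LMNMH}. To predict a polarization one also needs the spin structure of
the matrix elements. It is normally taken from heavy quark spin symmetry
\cite{CW}, which is broken at order $v^2\simeq0.1$ in bottomonium.

Kharchilava, Lohse, Somov and Tkabladze \cite{KLST} applied this scheme to
$\Upsilon$ production at $\sqrt s\simeq40$ GeV. With their matrix elements the
dominant process is
\begin{equation}
q\bar q\to b\bar b\,({}^3S_1^{(8)})\to\chi_{bJ}+X,\qquad
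\chi_{bJ}\to\Upsilon+\gamma .
\label{cascade}
\end{equation}
Using the formulae of \cite{TV}, they found that the parameter of the lepton
distribution $1+\alpha\cos^2\theta$ is $0.2$ for $J=1$, $0.29$ for $J=2$ and
$0.24$ for the mixture. Since gluon fusion raises $\alpha$, they proposed
$0.24$ as a lower limit. These numbers hold at leading order in $v$. A $10\%$
correction to the longitudinal fraction would move $\alpha$ by $0.06$, which
is comparable to the experimental errors.

Later work has improved the other ingredients of such predictions. At large
$p_T$ the coefficients are known at next-to-leading order \cite{Gong,Han}.
Relativistic corrections to them have been computed for polarized production
\cite{HK}, and $S$-$D$ mixing has been included in gluon fragmentation
\cite{HKZ}. Potential NRQCD relates the matrix elements of different radial
levels \cite{BCV,BCVW}. The polarization predictions in these papers still
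use the symmetry limit for the transfer of spin from the pair to the meson.
Gupta and Mathews \cite{GM} analysed polarized matrix elements with spherical
tensors, and left the order $v^2$ corrections to the symmetry relations open.

The data raise a further question. The E866 experiment found
$\alpha=0.07\pm0.04\pm0.06$ for $\Upsilon(1S)$, but a value near $1$ for the
unresolved $\Upsilon(2S+3S)$ \cite{E866}. The difference has been attributed
to $\chi_b$ decays \cite{FS}. Faccioli, Kr\"atschmer and Louren\c co
\cite{FKL} examined several feed-down scenarios and judged it almost
impossible to reproduce.

In this article we derive the polarization in the cascade (\ref{cascade})
without spin symmetry. We show that the leading order values are exact
maxima and that the whole correction of order $v^2$ vanishes. We then obtain a
lower limit on the $\Upsilon(1S)$ polarization which requires no knowledge of
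the subprocesses, the $\chi_b$ polarizations or the $\chi_b$ to $\Upsilon$
yield ratio. It turns the observation of \cite{FKL} into an inequality.

Section 2 gives the general form of the matrix elements. The polarization is
calculated in section 3. The relation between radial levels is derived and
compared with the data in section 4.

\section{$\Upsilon$ Production Amplitudes and Matrix Elements}

We assume NRQCD factorization for polarized cross sections, with rotationally
invariant vacuum matrix elements. In particular, these must not depend on the
direction of the Wilson line which makes them gauge invariant \cite{BCV}.
This assumption is unproved, and it also underlies the NRQCD predictions
quoted above.

At order $\alpha_s^2$ the light quarks annihilate into one gluon, so they
enter only through their current $j^{a\mu}$ and their total momentum. In the
$q\bar q$ rest frame $j^{a0}=0$, and the vertex is
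$j^{ai}{\cal J}^{ai}$ with
\begin{equation}
{\cal J}^{ai}=\psi^\dagger\sigma^iT^a\chi
+\frac1{m_b^2}\,\psi^\dagger\left(c_1{\bf D}^2\sigma^i
+c_2D^{(i}D^{k)}\sigma^k\right)T^a\chi+\dots
\label{current}
\end{equation}
We need only the fact that every term is a three-vector, including the
$D$-wave term and those with gluon fields. For massless quarks $j^{ai}$ is
transverse to the beam. The spherical components $m=\pm1$ of ${\cal J}$ are
therefore excited equally, and $m=0$ is absent.

Consider the exact amplitudes
\begin{equation}
(A_X)_{Mm}=\langle\chi_{bJ}(M),X|{\cal J}_m|0\rangle ,
\end{equation}
where $X$ stands for the color index and everything that is not observed.
They take a density matrix $\rho$ of spin $j=1$ to
$\sum_XA_X\rho A_X^\dagger$. The decay of a spin $j$ quarkonium into one of
spin $J$ has the same form, so we treat both cases together.

The matrices
\begin{equation}
(T^{L\mu})_{Mm}=\langle j\,m;L\,\mu|J\,M\rangle,\qquad |J-j|\le L\le J+j,
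\end{equation}
are an orthogonal basis for all $(2J+1)\times(2j+1)$ matrices. Write
$A_X=\sum a_X^{L\mu}T^{L\mu}$. The matrix
$\sum_Xa_X^{L\mu}(a_X^{L'\mu'})^*$ is non-negative and commutes with
rotations. Each $L$ occurs only once, so Schur's lemma gives
\begin{equation}
\sum_Xa_X^{L\mu}\,(a_X^{L'\mu'})^*=w_L\,\delta_{LL'}\delta_{\mu\mu'},
\qquad w_L\ge0 .
\label{schur}
\end{equation}
Here $L$ is the total angular momentum carried away by $X$. The sum is
understood with a rotationally invariant ultraviolet cutoff.

Since $\sum_\mu T^{L\mu\dagger}T^{L\mu}=(2J+1)/(2j+1)$, the rate is
proportional to $\sum_Lw_L$ and does not depend on $\rho$. With
$p_L=w_L/\sum_{L'}w_{L'}$, the probability of the transition $m\to M$ is
\begin{equation}
P(M|m)=\sum_Lp_L\,\langle J\,M;L,\,m-M|j\,m\rangle^2 .
\label{prob}
\end{equation}
Different values of $L$ thus act as separate channels which do not interfere.

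Define the alignment of a spin $J$ state by $Q=\langle3M^2-J(J+1)\rangle$.
It is the expectation value of a rank two tensor, and the transition commutes
with rotations. The Wigner--Eckart theorem then gives
\begin{equation}
Q_{\rm final}=u\,Q_{\rm initial},\qquad u=\sum_Lp_Lu_L .
\label{transfer}
\end{equation}
The numbers $u_L$ follow by applying (\ref{prob}) to $m=j$, for which
$Q_{\rm initial}=1$ if $j=1$ and $6$ if $j=2$. They are listed in table I.
Up to normalization they are the deorientation coefficients of nuclear
spectroscopy, where the rule (\ref{transfer}) is standard \cite{BG}.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline\hline
$j\to J$ & $L$ & $P(M|j)$ for $M=J,\dots,-J$ & $u_L$\\
\hline
        & 0 & $(1,0,0)$            & $1$\\
$1\to1$ & 1 & $(1,1,0)/2$          & $-1/2$\\
        & 2 & $(1,3,6)/10$         & $1/10$\\
\hline
        & 1 & $(6,3,1,0,0)/10$     & $21/10$\\
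$1\to2$ & 2 & $(2,3,3,2,0)/10$     & $-21/10$\\
        & 3 & $(1,3,6,10,15)/35$   & $3/5$\\
\hline
        & 1 & $(1,0,0)$            & $1/6$\\
$2\to1$ & 2 & $(1,2,0)/3$          & $-1/6$\\
        & 3 & $(1,5,15)/21$        & $1/21$\\
\hline
\end{tabular}
\end{center}

\noindent{\bf Table I.} Transfer of alignment in a transition of definite $L$.

\section{$\Upsilon$ Polarization}

If $\xi$ is the longitudinal fraction of the $\Upsilon$ mesons, then
\begin{equation}
Q=1-3\xi,\qquad \alpha=\frac{1-3\xi}{1+\xi}=\frac{3Q}{4-Q}.
\label{alpha}
\end{equation}
The source (\ref{current}) has $Q=1$. Let $p_L$ refer to the formation of the
$\chi_{bJ}$ and $q_L$ to its radiative decay, separately for each $J$. A
photon cannot have $L=0$. Multiplying the two factors (\ref{transfer}) and
eliminating $p_1$ and $q_1$, we obtain the $\Upsilon$ alignment for each $J$:
\begin{align}
Q_0&=0,\nonumber\\
Q_1&=\frac14\left(1-3p_0-\frac65p_2\right)\left(1-\frac65q_2\right),
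\label{Q1}\\
Q_2&=\frac7{20}\left(1-2p_2-\frac57p_3\right)
\left(1-2q_2-\frac57q_3\right).
\label{Q2}
\end{align}
Neither spin symmetry nor an expansion of the matrix elements in $v$ has
been used. All spins are referred to a common axis. The effect of recoil is
discussed below.

The two brackets in (\ref{Q1}) lie in $[-2,1]$ and $[-1/5,1]$. Both brackets
in (\ref{Q2}) lie in $[-1,1]$. Hence $Q_1\le1/4$ and $Q_2\le7/20$, that is
\begin{equation}
\alpha(\chi_{b1}\to\Upsilon)\le\frac15,\qquad
\alpha(\chi_{b2}\to\Upsilon)\le\frac{21}{73}.
\label{upper}
\end{equation}
Both limits are reached at $p_1=q_1=1$.

The same limits hold for cascades of any length which contain a radiative
decay $\chi_{bJ}\to\Upsilon(nS)$. All steps before that decay combine into
one rotationally invariant transition $1\to J$. All later steps combine into
a transition $1\to1$, whose factor lies in $[-1/2,1]$. For $J=2$ this cannot
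increase $|Q|$. For $J=1$ the product of the earlier and later factors lies
in $[-1/2,1]$, and the photon factor lies in $[-1/2,1/10]$, so again
$Q\le1/4$.

We next determine how closely the limits are approached. At leading order in
$v$ the spin of the pair is conserved, and the $\chi_{bJ}$ is formed by
coupling it to one unit of orbital angular momentum. For every $X$,
\begin{equation}
(A^{(0)}_X)_{Mm}=\sum_\mu c_X^\mu\,\langle1\,m;1\,\mu|J\,M\rangle ,
\end{equation}
where $c_X^\mu$ is the amplitude for the orbital state $\mu$. This is a pure
$L=1$ amplitude, however many gluons are emitted.

Write $A=A^{(0)}+\Delta A$. The correction $\Delta A$ contains chromomagnetic
transitions, spin-orbit and tensor forces, and all higher terms of
(\ref{current}). The components of $A$ with $L\ne1$ come from $\Delta A$
alone. In terms of the norm $\|A\|^2=\sum_X{\rm tr}\,A_X^\dagger A_X
=(2J+1)\sum_Lw_L$, we have
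\begin{equation}
\epsilon\equiv1-p_1\le\frac{\|\Delta A\|^2}{\|A\|^2}.
\label{eps}
\end{equation}
The interference of $A^{(0)}$ with $\Delta A$ contributes only to $w_1$. It
changes the yield of each $\chi_{bJ}$ and leaves its polarization unchanged.
This conclusion does not use $w_L\ge0$, so it also holds with minimal
subtraction.

By the scaling rules \cite{LMNMH}, $\Delta A$ is of relative order $v^2$, and
therefore $\epsilon=O(v^4)$. If the probability of a spin flip is instead
counted as $v^3$ or $\Lambda_{QCD}^2/m_b^2$, then $\epsilon$ is of that
order. The mechanism resembles that of the Ademollo--Gatto and Luke theorems
\cite{AG}. The same argument applies to $\epsilon_\gamma=1-q_1$. For that
step the weak sensitivity to higher multipoles is known \cite{FLSW}. The
relative M2 amplitude is about $E_\gamma/4m_b$ \cite{KMR}, which gives
$\epsilon_\gamma\lesssim0.003$.

Recoil does not restore a first order term. The energy of $X$ changes the
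required $q\bar q$ invariant mass, but this supplies a scalar weight which
can be included in $A_X$. The recoil momenta ${\bf k}$ tilt the polarization
axis and move events across kinematic cuts. The initial spin state and the
transitions are invariant under parity, so the $\Upsilon$ density matrix is
even under the reversal of all ${\bf k}$. Terms linear in ${\bf k}$ thus
average to zero. The remainder is of order ${\bf k}^2/M_\Upsilon^2\sim v^4$.

Now use $(1-a)(1-b)\ge1-a-b$ for $a,b\ge0$ in (\ref{Q1}) and (\ref{Q2}).
Each $Q_J$ is then below its maximum by at most
$\frac34(\epsilon+\epsilon_\gamma)$. Also $d\alpha/dQ<0.91$ for $Q\le7/20$.
Let $f_J$ be the fraction of the sample (\ref{cascade}) which comes from
$\chi_{bJ}$, and take for $\epsilon$ and $\epsilon_\gamma$ the largest values
among the contributing states. Apart from the quadratic recoil terms,
\begin{equation}
\alpha_0-0.7\,(\epsilon+\epsilon_\gamma)\le\alpha\le\alpha_0,\qquad
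\alpha_0=\frac{15f_1+21f_2}{80-5f_1-7f_2}.
\label{main}
\end{equation}
This is our main result. At given feed-down fractions the polarization has no
correction of order $v^2$, and the higher corrections to the matrix elements
can only lower it.

One gluon emission provides a check. Up to color, the amplitudes for
$q\bar q\to\chi_{bJ}\,g$ are those of $e^+e^-\to\chi_{J}\gamma$ \cite{ee}.
With $x=2m_b/\sqrt{\hat s}$, the amplitudes for $\chi_{bJ}$ helicity
$0,\dots,J$ are in the ratios $1:x$ for $J=1$ and $1:\sqrt3x:\sqrt6x^2$ for
$J=2$. The rates are proportional to $3(1+x^2)$ and $1+3x^2+6x^4$. A pure
$L=1$ transition corresponds to $x=1$, and projecting on it gives
\begin{equation}
p_1(\chi_{b1})=\frac{(1+x)^2}{2(1+x^2)},\qquad
p_1(\chi_{b2})=\frac{(1+3x+6x^2)^2}{10(1+3x^2+6x^4)} .
\end{equation}
For a small gluon energy $k\simeq2m_b(1-x)$ one finds
\begin{equation}
\frac{\sigma(\chi_{b2})}{\sigma(\chi_{b1})}\simeq
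\frac53\left(1-\frac k{m_b}\right),\qquad
\epsilon(\chi_{b1})\simeq\frac{k^2}{16m_b^2},\qquad
\epsilon(\chi_{b2})\simeq\frac{9k^2}{80m_b^2}.
\end{equation}
At $k=0.5$ GeV spin symmetry is violated by $10\%$ in the yields, while
$\epsilon$ is about $10^{-3}$.

For the $1P$ states, yields in the ratio $1:3:5$ and the branching fractions
$B_J$ of table II give $\alpha_0=0.237$. Changing
$\sigma(\chi_{b2})/\sigma(\chi_{b1})$ by $10\%$ moves this by only $0.002$.
With the scaling estimate $\epsilon\lesssim v^4\simeq0.01$,
eq.~(\ref{main}) gives
\begin{equation}
0.22\lesssim\alpha\lesssim0.24 .
\end{equation}

The $\chi_b$ channels of gluon fusion are stable as well. The $\chi_{b0}$
gives $\alpha=0$ exactly. The $\chi_{b2}$ is formed with $M=\pm2$ at leading
order, so the leading amplitude for a longitudinal $\Upsilon$ vanishes and
$\xi$ is quadratic in the corrections. The $\chi_{b1}$ has no leading
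amplitude at order $\alpha_s^2$, so its rate is quadratic in them.

Corrections in $\alpha_s$ change the alignment of the pair itself and are not
contained in (\ref{upper}) or (\ref{main}). For the ${}^3S_1^{(8)}$ term in
any process, and at any order in $\alpha_s$, the $\Upsilon$ alignment is that
of the pair times a factor of the form (\ref{Q1}) or (\ref{Q2}). The transfer
coefficients used at colliders \cite{KL} are therefore also free of first
order symmetry breaking. Interference with operators of total angular
momentum other than one, which are absent from (\ref{current}), is not
covered by this statement.

\section{Expectations for Fixed Target Experiments}

Denote the parameters of $\Upsilon(1S)$ by $\alpha_1,\xi_1$ and those of the
$\Upsilon(2S+3S)$ dimuon sample by $\alpha',\xi'$. By (\ref{upper}), the
cascade (\ref{cascade}) gives $\xi\ge13/60$. Its share of the $2S+3S$ sample
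is thus at most $60\xi'/13$. For $\alpha'\ge0.8$ this is less than a quarter,
however strongly spin symmetry is broken.

We now allow any production mechanism and ask how different $\alpha_1$ and
$\alpha'$ can be. The idea is that a $\chi_b$ multiplet which supplies
longitudinal $\Upsilon(1S)$ mesons has a radial partner which supplies
longitudinal $\Upsilon(2S)$ mesons. We use a common axis and kinematic range
for all states and neglect decay recoil.

Let $c=S,0,1,2$ label the families $\Upsilon(nS)$ and $\chi_{bJ}(nP)$, with
direct cross sections $\sigma_{nc}$. Put $\ell_{nc}=\xi_{nc}\sigma_{nc}$.
Here $\xi_{nS}$ is the longitudinal fraction of direct $\Upsilon(nS)$, and
$\xi_{nJ}$ is that of the mesons from an $L=1$ decay of direct
$\chi_{bJ}(nP)$. Our hypothesis on the two lowest levels is
\begin{equation}
\sqrt{\ell_{1c}}\le\sqrt{r_c\,\ell_{2c}}+\delta\sqrt{\sigma_{1c}},
\label{hyp}
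\end{equation}
where $r_c=r_S$ for $c=S$ and $r_c=r_P$ otherwise. It holds whenever
$\sigma_{1c}\le r_c\sigma_{2c}$ and
$\sqrt{\xi_{1c}}\le\sqrt{\xi_{2c}}+\delta$. Thus $\delta$ allows for a
difference between the normalized amplitudes of the two levels.

In strongly coupled potential NRQCD, at leading order in $v$ and $1/N_c^2$,
each matrix element is $|R_{nS}(0)|^2$ or $|R'_{nP}(0)|^2$ times a factor
independent of $n$ \cite{BCV,BCVW}. Then (\ref{hyp}) holds with $\delta=0$
for all subprocesses and at every order in $\alpha_s$. The Buchm\"uller--Tye
wave functions \cite{EQ} give
\begin{equation}
r_S=\frac{6.477}{3.234}\simeq2.0,\qquad r_P=\frac{1.417}{1.653}\simeq0.86 .
\label{ratios}
\end{equation}

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline\hline
 & $J=0$ & $J=1$ & $J=2$\\
\hline
$B_J$: $\chi_{bJ}(1P)\to\Upsilon(1S)\gamma$ & 1.94 & 35.2 & 18.0\\
$B'_J$: $\chi_{bJ}(2P)\to\Upsilon(1S)\gamma,\ \Upsilon(1S)\omega$
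 & 0.38 & $9.9+1.6$ & $6.6+1.1$\\
$B''_J$: $\chi_{bJ}(2P)\to\Upsilon(2S)\gamma$ & 1.38 & 18.1 & 8.9\\
$b_J$: $\Upsilon(2S)\to\chi_{bJ}(1P)\gamma$ & 3.8 & 6.9 & 7.15\\
\hline
\end{tabular}
\end{center}

\noindent{\bf Table II.} Branching fractions in percent \cite{PDG}.
\medskip

Let $\sigma_n$ and $\sigma_n^L$ be the inclusive total and longitudinal cross
sections of $\Upsilon(nS)$. By (\ref{prob}) each multipole may be counted as
a separate decay mode. The first four classes below contain only the lowest
one, which is $L=1$ for $\gamma$ and $\omega$ emission and $L=0$ for
$\pi\pi$ emission. We take it to dominate the measured branching fractions.
The $\Upsilon(1S)$ sample then divides as follows.

\medskip
$\bullet$ Direct mesons and decays of direct $\chi_{bJ}(1P)$. They contribute
$Y_1=\sum_cB_c\ell_{1c}$ to $\sigma_1^L$, where $B_S=1$. From (\ref{hyp}),
the triangle inequality and $\sum_cB_c\sigma_{1c}\le\sigma_1$,
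\begin{equation}
\sqrt{Y_1}\le\sqrt Z+\delta\sqrt{\sigma_1},\qquad
Z=\sum_cB_cr_c\ell_{2c}.
\label{Y1}
\end{equation}

$\bullet$ Decays of $\chi_{bJ}(2P)$ of any origin. They contribute
$Y_2=\sum_JB'_J\bar\ell_{2J}$, where $\bar\ell_{2J}\ge\ell_{2J}$ is the
inclusive analogue of $\ell_{2J}$. The same parents feed $\Upsilon(2S)$ with
the same polarization, so
$\sigma_2^L\ge\ell_{2S}+\sum_JB''_J\bar\ell_{2J}$. All terms are
non-negative, and comparing them one by one gives
\begin{equation}
Z+Y_2\le K\sigma_2^L,\qquad
K=\max\left\{r_S,\ \max_J\frac{r_PB_J+B'_J}{B''_J}\right\}.
\label{K}
\end{equation}

$\bullet$ Decays of $\Upsilon(2S)$. The $\pi\pi$ mode, with branching
fraction $0.265$, preserves $\xi$. The two photon modes multiply $Q$ by
$d_J=0,\,1/4,\,7/20$ for $J=0,1,2$. Hence
\begin{equation}
Y_3=0.265\,\sigma_2^L+\sum_Jb_JB_J
\left[d_J\sigma_2^L+\frac{1-d_J}3\,\sigma_2\right]
\simeq0.28\,\sigma_2^L+0.009\,\sigma_2 .
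\end{equation}

$\bullet$ The decays $\Upsilon(3S)\to\Upsilon(1S)\pi\pi$ and
$\chi_{bJ}(3P)\to\Upsilon(1S)\gamma$. By the same comparison
$Y_4\le(0.07+\beta)\sigma_3^L$, where $\beta$ is the largest ratio of the
$\chi_{bJ}(3P)$ branching fractions to $\Upsilon(1S)\gamma$ and
$\Upsilon(3S)\gamma$. Model estimates give $\beta<1$ \cite{Han}, and we
assume only $\beta\le3$.

$\bullet$ All other paths and higher multipoles. If they make up a fraction
$\eta$ of the sample, then $Y_5\le\eta\sigma_1$.

\medskip
E866 measured the dimuon ratios $(2S+3S)/1S=0.50$ and $3S/2S=0.46$
\cite{E866}. With the muonic branching fractions $2.48\%$, $1.93\%$ and
$2.18\%$ of the three states, these give
\begin{equation}
\sigma_2=0.44\,\sigma_1,\qquad
\sigma_2^L+1.13\,\sigma_3^L=0.643\,\xi'\sigma_1 .
\end{equation}
We add the five classes, using $(\sqrt Z+d)^2+Y\le(\sqrt{Z+Y}+d)^2$ for
$Y,d\ge0$. For $K\ge2.6$ we also have $0.07+\beta\le1.13(K+0.28)$. The result
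is
\begin{equation}
\xi_1\le\left(\sqrt{0.643\,(K+0.28)\,\xi'+0.004}+\delta\right)^2+\eta .
\label{level}
\end{equation}
Through (\ref{alpha}) this is a lower limit on $\alpha_1$. It contains no
parton densities, short distance coefficients or octet to singlet ratios.

The ratios (\ref{ratios}) give $K=2.60$. Doubling both gives $K=4.34$, which
we use as an allowance for the mass dependence of the parton luminosity,
nuclear effects and errors of the input. We also consider
$\delta=0.1\simeq v^2$. For the last class we assume $\eta=0.03$, all of it
counted as longitudinal. The transitions $\chi_b(2P)\to\chi_b(1P)\pi\pi$
contribute less than $0.01$ to $\eta$, while the contribution of $D$-wave
states has not been measured. The limits are shown in table III.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
 & & \multicolumn{3}{c|}{lower limit on $\alpha_1$}
 & upper limit on $\alpha'$\\
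\cline{3-5}
$K$ & $\delta$ & $\alpha'=1$ & $\alpha'=0.9$ & $\alpha'=0.8$
 & if $\alpha_1\le0.21$\\
\hline
2.60 & 0   & 0.87 & 0.70 & 0.54 & 0.59\\
4.34 & 0   & 0.87 & 0.60 & 0.36 & 0.73\\
2.60 & 0.1 & 0.79 & 0.52 & 0.32 & 0.74\\
4.34 & 0.1 & 0.79 & 0.40 & 0.12 & 0.83\\
\hline
\end{tabular}
\end{center}

\noindent{\bf Table III.} Limits from (\ref{level}). The value
$\alpha_1=0.21$ is two standard deviations above the E866 result, with the
errors added in quadrature.
\medskip

With wave function scaling the measured $\alpha_1$ requires $\alpha'\le0.59$.
No choice of the $\chi_b$ polarizations or of their overall rate gives
$\alpha_1\simeq0.07$ together with $\alpha'\simeq1$. Both allowances together
would accommodate $\alpha'\simeq0.8$. We quote no combined significance,
since \cite{E866} presents $\alpha'$ only graphically.

One may drop (\ref{hyp}) for the $S$ states, as the $\Upsilon(1S)$ may be too
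compact to be strongly coupled. The same proof then gives (\ref{level}) with
$\ell_{1S}/\sigma_1$ added on the right. For $K=2.60$, $\delta=0$,
$\alpha'\ge0.9$ and $\alpha_1\le0.21$, this requires
$\xi_{1S}\ge\ell_{1S}/\sigma_1>0.16$. Most longitudinal $\Upsilon(1S)$ mesons
would then have to be produced directly.

\section{Conclusions}

Within NRQCD factorization at order $\alpha_s^2$, the polarization in
$q\bar q\to\chi_{bJ}\to\Upsilon$ is given by (\ref{Q1}) and (\ref{Q2})
without any use of spin symmetry. The values $1/5$ and $21/73$ are upper
limits and have no correction of order $v^2$. Spin symmetry breaking enters
at that order only through the $\chi_{bJ}$ yields. The scaling rules then put
the uncertainty of $\alpha\simeq0.24$ from the velocity expansion near $0.01$
rather than $0.06$.

For an arbitrary mixture of subprocesses, the inequality (\ref{level}) ties
the $\Upsilon(1S)$ polarization to that of the excited states. If the E866
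values are confirmed, they require either a large departure from wave
function scaling or a sizeable unaccounted source of $\Upsilon(1S)$ mesons.
A fixed target measurement which resolves the three states would test this.

\begin{thebibliography}{99}
\bibitem{BBL} G.T.~Bodwin, E.~Braaten and G.P.~Lepage,
Phys. Rev. D51 (1995) 1125.
\bibitem{LMNMH} G.P.~Lepage, L.~Magnea, C.~Nakhleh, U.~Magnea and
K.~Hornbostel, Phys. Rev. D46 (1992) 4052.
\bibitem{CW} P.~Cho and M.B.~Wise, Phys. Lett. B346 (1995) 129;
P.~Cho, M.B.~Wise and S.P.~Trivedi, Phys. Rev. D51 (1995) 2039.
\bibitem{KLST} A.~Kharchilava, T.~Lohse, A.~Somov and A.~Tkabladze,
Phys. Rev. D59 (1999) 094023, hep-ph/9811361.
\bibitem{TV} W.-K.~Tang and M.~V\"anttinen, Phys. Rev. D54 (1996) 4349.
\bibitem{Gong} B.~Gong, L.-P.~Wan, J.-X.~Wang and H.-F.~Zhang,
Phys. Rev. Lett. 112 (2014) 032001.
\bibitem{Han} H.~Han et al., Phys. Rev. D94 (2016) 014028.
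\bibitem{HK} Z.-G.~He and B.A.~Kniehl, arXiv:1507.03883.
\bibitem{HKZ} Z.-G.~He, B.A.~Kniehl and P.~Zhang, arXiv:2602.16920.
\bibitem{BCV} N.~Brambilla, H.S.~Chung and A.~Vairo,
arXiv:2007.07613 and arXiv:2106.09417.
\bibitem{BCVW} N.~Brambilla, H.S.~Chung, A.~Vairo and X.-P.~Wang,
Phys. Rev. D105 (2022) L111503; JHEP 03 (2023) 242.
\bibitem{GM} S.~Gupta and P.~Mathews, hep-ph/9609504 and hep-ph/9706541;
S.~Gupta, hep-ph/9801240.
\bibitem{E866} C.N.~Brown et al. (E866/NuSea),
Phys. Rev. Lett. 86 (2001) 2529, hep-ex/0011030.
\bibitem{FS} P.~Faccioli and J.~Seixas, arXiv:1203.2033.
\bibitem{FKL} P.~Faccioli, I.~Kr\"atschmer and C.~Louren\c co,
arXiv:2210.09845.
\bibitem{BG} R.J.~Blin-Stoyle and M.A.~Grace,
Handbuch der Physik 42 (1957) 555.
\bibitem{AG} M.~Ademollo and R.~Gatto, Phys. Rev. Lett. 13 (1964) 264;
M.E.~Luke, Phys. Lett. B252 (1990) 447.
\bibitem{FLSW} P.~Faccioli, C.~Louren\c co, J.~Seixas and H.K.~W\"ohri,
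Phys. Rev. D83 (2011) 096001.
\bibitem{KMR} G.~Karl, S.~Meshkov and J.L.~Rosner,
Phys. Rev. Lett. 45 (1980) 215.
\bibitem{ee} H.S.~Chung, J.~Lee and C.~Yu, Phys. Rev. D78 (2008) 074022;
W.-L.~Sang and Y.-Q.~Chen, arXiv:0910.4071;
W.-L.~Sang, F.~Feng and Y.~Jia, arXiv:2008.04898.
\bibitem{KL} B.A.~Kniehl and J.~Lee, Phys. Rev. D62 (2000) 114027.
\bibitem{EQ} E.J.~Eichten and C.~Quigg, Phys. Rev. D52 (1995) 1726.
\bibitem{PDG} P.A.~Zyla et al. (Particle Data Group),
Prog. Theor. Exp. Phys. 2020, 083C01.
\end{thebibliography}

\end{document}
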